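\documentclass[a4paper,reqno,oneside,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb F}

\title{The maximum length of $K_{s,t}$-Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textit{$H$-bootstrap percolation} some edges of $K_n$ are infected at the start, and in each step every edge that completes an infected copy of $H$ becomes infected too. Bollob\'as asked for the largest number $M_H(n)$ of steps that this can take. It is at most about twice the Tur\'an number of $H$, and Balogh, Kronenberg, Pokrovskiy and Szab\'o showed that this bound has the right order for cliques on at least six vertices. For complete bipartite graphs, the bounds of Fabian, Morris and Szab\'o leave a polynomial gap. We close the gap when one side is large: for every $s\ge3$ and $t\ge t_0(s)$ we prove that $M_{K_{s,t}}(n)=\Theta(t^{1/s}n^{2-1/s})$, with implied constants depending only on $s$. The construction uses coset graphs of a nilpotent group, a dense Behrend-type hypergraph, and random polynomials.
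\end{abstract}

\section{Introduction}

Weak saturation goes back to a 1968 paper of Bollob\'as~\cite{Bol}. Balogh, Bollob\'as and Morris~\cite{BBM} later recast it as an infection process, in the spirit of the bootstrap percolation of Chalupa, Leath and Reich~\cite{CLR}. Fix a graph $H$ and a \textit{starting graph} $G_0\subseteq K_n$. The \textit{$H$-process} is the sequence $G_0\subseteq G_1\subseteq\cdots$ given by
$$G_i=G_{i-1}\cup\{e\in E(K_n)\mid e\text{ lies in a copy of $H$ in }G_{i-1}\cup\{e\}\}.$$
Its \textit{running time} is the least $i$ with $G_{i+1}=G_i$.

Much of the literature asks when the process reaches $K_n$. For cliques, the smallest size of a starting graph that does so was found by Alon~\cite{Alon}, Frankl~\cite{Frankl} and Kalai~\cite{Kalai}, and random starting graphs were first studied in~\cite{BBM}. Bollob\'as asked instead how long the process can last. Let $M_H(n)$ be the maximum running time over all starting graphs on $n$ vertices. Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Matzke} proved that $M_{K_4}(n)=n-3$, and it was conjectured in~\cite{BPRS} that $M_{K_r}(n)=o(n^2)$ for all $r$. Balogh, Kronenberg, Pokrovskiy and Szab\'o refuted this.

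\begin{theorem}[\cite{BKPS}]\label{thm:cliques}
For every $r\ge6$ we have $M_{K_r}(n)=\Theta(n^2)$. Moreover, $M_{K_5}(n)\ge n^{2-o(1)}$.
\end{theorem}

Fabian, Morris and Szab\'o began a systematic study of other graphs $H$; see their survey~\cite{survey}. They observed in~\cite{FMS} that the Tur\'an number limits the running time. Indeed, choose one newly infected edge from each even step. The chosen edges contain no copy of $H$, since the last edge of a copy is infected at most one step after all the others are. Hence
\begin{equation}\label{eq:upper}
M_H(n)\le2\,\ex(n,H)+1.
\end{equation}
Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} recently sharpened this bound for non-bipartite $H$.

Theorem~\ref{thm:cliques} says that \eqref{eq:upper} has the right order for large cliques. For bipartite $H$ the corresponding statement asks for more. By the argument just given, a process that slow must generate an $H$-free graph of nearly extremal size, and such graphs are hard to find even with no dynamics involved. The basic case is $H=K_{s,t}$ with $s\le t$. K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} proved that
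\begin{equation}\label{eq:KST}
\ex(n,K_{s,t})\le\tfrac12(t-1)^{1/s}n^{2-1/s}+O(n),
\end{equation}
and algebraic constructions~\cite{KRS,ARS,Bukh} show that the exponent is correct when $t$ is large in terms of $s$. For $s=2$ the bound \eqref{eq:upper} is far from the truth, as $M_{K_{2,t}}(n)=O(n)$ (see~\cite{survey}). For larger $s$ the following is known.

\begin{theorem}[\cite{FMS}]\label{thm:FMS}
For $3\le s\le t$ we have $n^{2-\frac1s-\frac1{t-1}-o(1)}\le M_{K_{s,t}}(n)=O(n^{2-\frac1s})$.
\end{theorem}

The two exponents differ for every $s$ and $t$. Our main result determines the order of $M_{K_{s,t}}(n)$ for all large $t$, together with its dependence on $t$.

\begin{theorem}\label{thm:main}
For every $s\ge3$ there are $c>0$ and $t_0$ such that, for every $t\ge t_0$ and all sufficiently large $n$,
$$c\,t^{1/s}n^{2-1/s}\le M_{K_{s,t}}(n)\le t^{1/s}n^{2-1/s}.$$
In particular, $M_{K_{s,t}}(n)$ and $\ex(n,K_{s,t})$ agree up to a factor depending only on $s$.
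\end{theorem}

The upper bound follows from \eqref{eq:upper} and \eqref{eq:KST}, so the content of the theorem is the lower bound. Our $t_0(s)$ is large and we do not compute it. The method does not apply when $t$ is close to $s$.

As in~\cite{BPRS,BKPS,FMS}, we build a chain of copies of $H$ in which each copy infects an edge needed by the next. The difficulty is to prevent unintended infections. Suppose that every copy has its own edges and that there are about $n^{2-1/s}$ copies. Then each of the $t$ positions on the large side of $H$ contributes a graph of density about $n^{-1/s}$. One expects some sets of $s$ vertices to have a common neighbour in all of these graphs, whether the construction is random or algebraic. We avoid this by letting polynomially many copies \textit{share} each initially infected edge. The initial edges then become so rare that they can be placed at random. Only the edges infected later, two in each copy, reach the critical density, and we place these with random polynomials, following Bukh~\cite{Bukh}.

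Section~\ref{sec:prelim} contains the lower bound criterion and the tools we need. In Section~\ref{sec:unfolded} we construct chains that share their edges, using far too many vertices. In Section~\ref{sec:folding} we fold these chains onto $O(n)$ vertices and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $H=K_{s,t}$ with $3\le s<t$, and $H^-$ is $H$ with one edge deleted. A copy of $H^-$ has a \textit{small side} of size $s$, a \textit{large side} of size $t$, and a \textit{missing pair}. The edges added in a step of the $H$-process are exactly the uninfected missing pairs of infected copies of $H^-$. Isolated vertices take no part in the process, so $M_H(n)$ is non-decreasing. All graphs that we construct are bipartite, with a \textit{left} and a \textit{right} side.

\begin{definition}[Chain]
A {\em chain of length $m$} is a sequence $Q_1,\dots,Q_m$ of copies of $H$ with their small sides on the left, together with edges $e_0,\dots,e_m$ such that $e_{i-1},e_i\in Q_i$. The $Q_i$ are its {\em cells} and the $e_i$ are its {\em chain edges}.
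\end{definition}

\begin{definition}[Safe family]
Consider a family of chains, and let $G$ be the union of their cells. The family is {\em safe} if
\begin{itemize}
\item[(S1)] all chain edges are distinct, and no cell contains a chain edge other than its own two;
\item[(S2)] every copy of $H^-$ in $G$ either lies in a cell, or its missing pair is an edge of $G$ that is not a chain edge.
\end{itemize}
\end{definition}

As in~\cite{BKPS,FMS}, we join chains by short chains on new vertices.

\begin{definition}[Link]
Let $e,e'$ be distinct edges of a bipartite graph $G$. To attach a {\em link} from $e$ to $e'$ is to add a chain $Q_1,\dots,Q_5$ with chain edges $f_0=e,f_1,\dots,f_4,f_5=e'$ of the following form. The edges $f_1,\dots,f_4$ are disjoint and their ends are new vertices. The cell $Q_i$ consists of the ends of $f_{i-1}$ and $f_i$, and of $s+t-4$ further new vertices that lie in no other cell.
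\end{definition}

\begin{lemma}[Links create nothing else]\label{lem:link}
After a link is attached, every $4$-cycle and every copy of $H^-$ that contains a new vertex lies in one of the five new cells.
\end{lemma}

\begin{proof}
If two bipartite graphs are glued along one edge, every $4$-cycle of the union lies in one of them. Otherwise the two ends of that edge would be opposite vertices of the cycle, although they lie on different sides. Now let $C$ be a $4$-cycle. One of the five disjoint sets $E(Q_i)\setminus\{f_{i-1},f_i\}$ contains no edge of $C$. So $C$ lies in the union of $G$ and the other four cells. This union is built from $G$ by gluing on one cell at a time along one edge, so $C$ lies in $G$ or in a new cell.

Suppose that $C$ lies in a new cell $Q$, and that a $4$-cycle $C'$ shares three vertices with $C$. One of these three is new, so $C'$ lies in a new cell. This cell is $Q$, because two new cells share at most two vertices. Since $s,t\ge3$, the $4$-cycles of $H^-$ cover its edges, and any two are joined by a sequence of $4$-cycles in which consecutive ones share three vertices. The statement for $H^-$ follows.
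\end{proof}

The next lemma adapts the chain criterion of~\cite{BPRS,BKPS}.

\begin{lemma}[Key Lemma]\label{lem:key}
If there is a safe family of $a$ chains of total length $m$ on $n$ vertices, then $M_H(n+5(s+t)a)\ge m$.
\end{lemma}

\begin{proof}
Order the chains, and attach a link from the last chain edge of each to the first chain edge of the next. By Lemma~\ref{lem:link} we obtain a single safe chain $Q_1,\dots,Q_{m'}$ with $m'\ge m$. Let $G$ be the union of its cells and start from $G_0=G-\{e_1,\dots,e_{m'}\}$.

Assume that $G_{i-1}=G-\{e_i,\dots,e_{m'}\}$. By (S2), a copy of $H^-$ in $G_{i-1}$ whose missing pair is uninfected lies in a cell $Q_j$. By (S1), the number of uninfected edges of $Q_j$ is zero for $j<i$, one for $j=i$, and two for $j>i$. Hence $G_i=G_{i-1}\cup\{e_i\}$, and by induction the process lasts at least $m'$ steps.
\end{proof}

We need three more tools. The first is a version of the construction of Behrend~\cite{Behrend} and Ruzsa and Szemer\'edi~\cite{RS} that loses only a constant factor between two of the parts. The idea is due to Fox and Loh~\cite{FL} and Alon, Moitra and Sudakov~\cite{AMS}. A hypergraph is \textit{linear} if any two edges share at most one vertex. Its \textit{$2$-skeleton} is the graph of pairs covered by an edge.

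\begin{lemma}[Dense Behrend-type hypergraph]\label{lem:base}
Let $h\ge3$ and $\varepsilon>0$, and let $N$ be large. There is a linear $h$-partite $h$-uniform hypergraph $\mathcal B$ with at least $N^2/8$ edges, with parts $U_1,U_2$ of size $N$ and $U_3,\dots,U_h$ of size at most $N^{1+\varepsilon}$, such that every triangle of its $2$-skeleton lies in an edge.
\end{lemma}

\begin{proof}
Fix an integer $b$ with $b^{\varepsilon/2}\ge3h2^{2h^2+2}$, and let $b^r\le N<b^{r+1}$. The box $\Pi=[b]^{r-1}\times[\lfloor N/b^{r-1}\rfloor]$ has between $N/2$ and $N$ points. Let $U_1$ and $U_2$ each contain a copy of it. For independent uniform $u,v\in\Pi$, let $\mu$ be the mean of $\|v-u\|^2$. The variance is at most $rb^8$, so for large $r$ at least half of the pairs $(u,v)$ satisfy $|\|v-u\|^2-\mu|\le r$. Call these pairs typical.

At most $2^r\binom{2h^2r+r}{r}\le2^{(2h^2+2)r}$ vectors of $\mathbb Z^r$ have squared length at most $2h^2r$. So there is a colouring $\kappa$ of $\Pi-\Pi$ with at most this many colours, in which distinct $z,z'$ with $\|z-z'\|^2\le2h^2r$ get different colours. For each typical pair, with direction $z=v-u$, take the edge consisting of
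$$u\in U_1,\qquad v\in U_2,\qquad (u+(i-1)z,\kappa(z))\in U_i\quad(3\le i\le h).$$
For $i\ge3$ this needs at most $b(3hb)^r2^{(2h^2+2)r}\le N^{1+\varepsilon}$ vertices in $U_i$. Two vertices of an edge determine $u$ and $z$, so $\mathcal B$ is linear.

Consider a triangle with vertices in $U_i,U_j,U_l$, where $i<j<l$. Let $z_1,z_2,z_3$ be the directions of the edges covering its pairs $ij$, $jl$, $il$. Then $z_3=\alpha z_1+(1-\alpha)z_2$ with $\alpha=(j-i)/(l-i)$, and
$$\alpha(1-\alpha)\|z_1-z_2\|^2=\alpha\|z_1\|^2+(1-\alpha)\|z_2\|^2-\|z_3\|^2\le2r.$$
Hence $\|z_2-z_3\|^2\le\|z_1-z_2\|^2\le2h^2r$. As $l\ge3$, we have $\kappa(z_2)=\kappa(z_3)$, so $z_2=z_3$. The two corresponding edges share a vertex and a direction, so they coincide, and this edge contains the triangle.
\end{proof}

The second tool is the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

\begin{lemma}[Robust long paths]\label{lem:path}
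For large $\Lambda$ there is a loopless digraph on $\Lambda$ vertices, with at most $200\Lambda$ arcs and maximum degree at most $\log\Lambda$, that contains a directed path on at least $\Lambda/3$ vertices after the deletion of any $\Lambda/10$ vertices and any $\Lambda/10$ arcs.
\end{lemma}

\begin{proof}
Include each arc independently with probability $100/\Lambda$. With probability $1-o(1)$ the bounds on the size and the degrees hold. By Chernoff's bound, two given disjoint sets of size at least $\Lambda/4$ have fewer than $\Lambda$ arcs from the first to the second with probability at most $e^{-2\Lambda}$. There are at most $3^\Lambda$ such pairs of sets, so we may assume that this never happens.

After the deletions, run depth-first search until the sets of finished and of unvisited vertices have equal size. No remaining arc goes from the first set to the second, so both have size less than $\Lambda/4$. All other remaining vertices are on the stack, and they form a directed path.
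\end{proof}

The third tool is a consequence of the Lang--Weil bound, taken from Bukh and Conlon.

\begin{lemma}[{\cite[Lemma~2.7]{BC}}]\label{lem:BC}
For every $K$ there is $C_K$ such that the following holds for all large prime powers $q$. Let $W,W'\subseteq\F_q^a$, where $a\le K$, each be the common zero set of at most $K$ polynomials over $\F_q$ of degree at most $K$. Then $|W\setminus W'|\le C_K$ or $|W\setminus W'|\ge q/2$.
\end{lemma}

We can now state what the first half of the construction provides. Here and below, asymptotic notation refers to $q\to\infty$ with $s,t,k,\lambda$ fixed, and implied constants may depend on these parameters.

\begin{proposition}[The unfolded graph]\label{prop:unfolded}
For every $s\ge3$ there is $k_0$ such that the following holds for all integers $k\ge k_0$, $t\ge2s+2$, $\lambda\ge1$ and all large primes $q$. Put $\Lambda=\lambda q^k$ and $h=s+t-1$. There is a bipartite graph $\Xi$, with vertices coloured from $[h]$ so that no colour appears on both sides, and with a set of {\em main edges} between colours $1$ and $2$, such that:
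\begin{itemize}
\item[(i)] There are $2q\Lambda$ main edges and $O(\Lambda)$ other edges. The maximum degree is at most $q^{2s}$.
\item[(ii)] Any $s$ vertices with more than $t/2$ common neighbours have distinct colours.
\item[(iii)] The ends of main edges have labels in $\F_q^{k+3}$, and distinct vertices of the same colour have distinct labels. The main edges split into $2\lambda$ families. Each family is in bijection with $\F_q^{k+1}$, in such a way that the labels of the two ends are given by polynomials of degree at most $2$.
\item[(iv)] If a random set contains each vertex with probability at most $q^{-2}$, with arbitrary dependence, then with probability $1-o(1)$ there is a safe chain of length at least $q\Lambda/3$ in $\Xi$ that avoids the set.
\end{itemize}
\end{proposition}

\section{Proof of Proposition~\ref{prop:unfolded} (Chains that share their edges).}\label{sec:unfolded}

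We first build a graph $\Sigma$ out of copies of $K_{s,4}$, so that most edges of each copy lie in $q$ copies, and yet every $4$-cycle lies in a single copy. We then blow up two vertices of each copy to obtain $K_{s,t}$. Doing things in this order keeps $k_0$ independent of $t$.

\begin{definition}[Template]
For $\theta\in\mathbb Z$, let $P^\theta$ be the complete bipartite graph with left side $\{x,a_2^\theta,\dots,a_s^\theta\}$ and right side $\{y^{\theta-1},y^\theta,b_1^\theta,b_2^\theta\}$. Let $T=\bigcup_\theta P^\theta$. The vertices of $T$ are called {\em types}, and the edges $xy^\theta$ are called {\em main}. Reducing superscripts modulo $2$ gives a map $c\mapsto\bar c$ from $T$ onto a finite simple bipartite graph. Let $\mathcal E$ be the set of images of the non-main edges.
\end{definition}

Two different graphs $P^\theta$ share only $x$ and at most one right vertex. In particular, each non-main edge lies in exactly one $P^\theta$. The map $c\mapsto\bar c$ is injective on each $P^\theta$, and on the neighbourhood of each type other than $x$.

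Let $V=\bigoplus_{e\in\mathcal E}\F_q^2$. For $v\in V$, write $v(e)$ for the first coordinate of the $e$-component of $v$. To a non-main edge of $P^\theta$ with image $e$ we assign a vector of $V$ supported on the $e$-component. It equals $(1,0)$ there if the edge contains $x$, and $(1,\lfloor\theta/2\rfloor)$ otherwise. Let $V_c$ be the span of the vectors assigned to the edges at the type $c$. The following facts are immediate.
\begin{itemize}
\item[(V1)] $V_c$ is a direct sum of lines, one in the $e$-component for each $e\in\mathcal E$ containing $\bar c$. Each line is spanned by a vector with first coordinate $1$, and $\dim V_c\le2s-2$.
\item[(V2)] If $cc'$ is a non-main edge of $T$, then $V_c$ and $V_{c'}$ have the same line in the $\bar c\bar c'$-component, and $V_c\cap V_{c'}$ is this line. If $cc'$ is a main edge, then $V_c\cap V_{c'}=0$.
\end{itemize}

Let $V'$ be a vector space with one coordinate for each ordered pair $(e,f)$ of vertex-disjoint members of $\mathcal E$, and with enough further coordinates to make $\dim V+\dim V'=k$. This is possible for all $k\ge k_0(s)$. Define a bilinear map $B:V\times V\to V'$ by letting the $(e,f)$-coordinate of $B(v,v')$ be $v(e)v'(f)$, and letting the further coordinates be zero. Then $\Gamma=V\times V'$ is a group of order $q^k$ under
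$$(v,z)(v',z')=(v+v',\,z+z'+B(v,v')).$$
By (V1), $B$ vanishes on $V_c\times V_c$. So $A_c=V_c\times\{0\}$ is a subgroup isomorphic to $V_c$.

\begin{definition}[$\Sigma$]
For $1\le\theta\le2q-1$ and $g\in\Gamma$, the {\em block} $P(\theta,g)$ is the copy of $P^\theta$ in which each type $c$ is replaced by the vertex $(c,gA_c)$. Let $\Sigma$ be the union of all blocks. Its {\em main edges} are the edges $e(\theta,g)$ joining $(x,gA_x)$ to $(y^\theta,gA_{y^\theta})$, for $0\le\theta\le2q-1$ and $g\in\Gamma$.
\end{definition}

\begin{claim}[Overlaps of blocks]\label{cl:overlap}
The edges $e(\theta,g)$ are distinct. Every other edge of $\Sigma$ lies in exactly $q$ blocks. Two vertices on the same side lie together in at most one block.
\end{claim}

\begin{proof}
The first two statements follow from (V2). Suppose that two vertices on the same side, of types $c$ and $c'$, lie in both $P(\theta,g)$ and $P(\theta',g')$. Then $\theta=\theta'$ and $\bar c\ne\bar c'$. No member of $\mathcal E$ contains both $\bar c$ and $\bar c'$, so $A_c\cap A_{c'}$ is trivial and $g=g'$.
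\end{proof}

\begin{claim}[$4$-cycles in $\Sigma$]\label{cl:C4}
Every $4$-cycle of $\Sigma$ lies in a block.
\end{claim}

\begin{proof}
Let $w_1w_2w_3w_4$ be a $4$-cycle, with indices taken modulo $4$, and let $c_i$ be the type of $w_i$. Choose $g_i$ in the intersection of the cosets of $w_i$ and $w_{i+1}$. Then $g_{i-1}^{-1}g_i=(v_i,0)$ for some $v_i\in V_{c_i}$, and
\begin{equation}\label{eq:cycle}
(v_1,0)(v_2,0)(v_3,0)(v_4,0)=(0,0).
\end{equation}
In particular $v_1+v_2+v_3+v_4=0$. Since $w_{i-1}\ne w_{i+1}$, we also know that
\begin{equation}\label{eq:nondeg}
\text{if }c_{i-1}=c_{i+1},\text{ then }v_i\notin V_{c_{i+1}}.
\end{equation}
Up to rotating the indices, there are three cases.

\smallskip
\textit{Case 1: $c_1\ne c_3$ and $c_2\ne c_4$.} The types form a $4$-cycle in $T$. It contains some $a_j^\theta$, and therefore lies in $P^\theta$. So the $\bar c_i$ are distinct. If $e\in\mathcal E$ contains only one of them, then every $v_i$ has zero $e$-component. If $e=\bar c_i\bar c_{i+1}$, then the $e$-components of $v_i$ and $v_{i+1}$ sum to zero. Thus $v_i=u_i-u_{i-1}$ for some $u_i\in V_{c_i}\cap V_{c_{i+1}}$. It follows that $g=g_i(-u_i,0)$ does not depend on $i$, and the cycle lies in $P(\theta,g)$.

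\smallskip
\textit{Case 2: $c_1=c_3$ and $c_2\ne c_4$.} Here $v_2+v_4\in V_{c_1}$. We show that $v_2\in V_{c_1}$, contradicting \eqref{eq:nondeg}. If $\bar c_2\ne\bar c_4$, then $v_2$ and $v_4$ are supported on different components, and (V1) gives the result.

If $\bar c_2=\bar c_4$, then $c_1=x$, and the superscripts of $c_2$ and $c_4$ differ by $2j$ with $0<|j|<q$. Let $e\in\mathcal E$ contain $\bar c_2$. If $e$ does not contain $x$, then $V_{c_2}$ and $V_{c_4}$ have different lines in the $e$-component, while $V_x$ is zero there. So the $e$-component of $v_2$ vanishes. If $e$ contains $x$, then the $e$-component of $v_2$ lies in $V_x$ by (V2). Hence $v_2\in V_x$.

\smallskip
\textit{Case 3: $c_1=c_3$ and $c_2=c_4$.} The vector $u=v_1+v_3=-(v_2+v_4)$ lies in $V_{c_1}\cap V_{c_2}$. Replacing $g_1$ by $g_1(-u,0)$, we may assume that $v_3=-v_1$ and $v_4=-v_2$. Then \eqref{eq:cycle} says that $B(v_1,v_2)=B(v_2,v_1)$.

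By \eqref{eq:nondeg}, (V1) and (V2), there are $e\ni\bar c_1$ and $f\ni\bar c_2$ in $\mathcal E$, both different from $\bar c_1\bar c_2$, with $v_1(e)\ne0$ and $v_2(f)\ne0$. As they are edges of a bipartite graph, $e$ and $f$ are disjoint. So the $(e,f)$-coordinate of $B(v_1,v_2)$ is non-zero. That of $B(v_2,v_1)$ is zero, because $\bar c_2\notin e$. This is a contradiction.
\end{proof}

\begin{definition}[$\Xi$]
Take $\lambda$ disjoint copies of $\Sigma$. Replace each vertex of type $b_1^\theta$ by $\lfloor t/2\rfloor-1$ vertices with the same neighbourhood, and each vertex of type $b_2^\theta$ by $\lceil t/2\rceil-1$ such vertices. Two vertices that replace the same vertex are called {\em twins}. Each block becomes a copy of $H$, which we call a cell.

For each copy of $\Sigma$ and each $g\in\Gamma$, the cells obtained from $P(1,g),\dots,P(2q-1,g)$ form a chain with chain edges $e(0,g),\dots,e(2q-1,g)$. Call this chain a {\em segment}. Place the digraph $\mathcal D$ of Lemma~\ref{lem:path} on the set of the $\Lambda$ segments. For each arc, attach a link from the last chain edge of its tail to the first chain edge of its head. The resulting graph is $\Xi$. Its main edges are those of the copies of $\Sigma$, and its cells are those of the segments and links.
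\end{definition}

Give colour $1$ to the vertices of type $x$, colour $2$ to those of types $y^\theta$, and colour $i+1$ to those of types $a_i^\theta$. Colour the twins with $s+2,\dots,h$, so that the $t-2$ twins in each cell of a segment get distinct colours. In each link, give the left ends of $f_1,\dots,f_4$ the colours $3,4,3,4$. Colour the other new left vertices so that each small side has the colours $1,3,\dots,s+1$, and give the new right vertices colour $h$.

\begin{claim}[Sets with many common neighbours]\label{cl:rich}
Let $S$ be a set of $s$ vertices of $\Xi$ with more than $t/2$ common neighbours. Then either the vertices of $S$ are mutual twins, or $S$ is the small side of a cell that contains every vertex with two neighbours in $S$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:C4} and Lemma~\ref{lem:link}, every $4$-cycle of $\Xi$ that contains no two twins lies in a cell. By Claim~\ref{cl:overlap} and the definition of a link, two vertices on the same side that are not twins lie together in at most one cell. It follows that
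\begin{itemize}
\item[($*$)] if two vertices on the same side of a cell $Q$ are not twins, then all their common neighbours lie in $Q$.
\end{itemize}
Indeed, given a common neighbour $w$, choose a vertex of $Q$ on the side of $w$ that is neither $w$ nor a twin of $w$. The four vertices form a $4$-cycle, and the cell containing it must be $Q$.

Suppose that $u,u'\in S$ are distinct and are not twins. A class of twins has at most $t/2$ members, so $S$ has two common neighbours $w,w'$ that are not twins. The cycle $uwu'w'$ lies in a cell $Q$. By ($*$) for $w,w'$ we have $S\subseteq Q$. By ($*$) for $u,u'$, all common neighbours of $S$ lie in $Q$. There are more than $s$ of them, so $S$ is the small side of $Q$. The left side contains no twins, so ($*$) applies to every pair in $S$.
\end{proof}

\begin{claim}[Paths give safe chains]\label{cl:safe}
The segments and links along a directed path of $\mathcal D$ form a safe chain.
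\end{claim}

\begin{proof}
Condition (S1) follows from Claim~\ref{cl:overlap} and the definition of a link. Let $G$ be the union of the cells of the chain, and let $F$ be a copy of $H^-$ in $G$. Claim~\ref{cl:rich} applies to its small side $S$.

Suppose that $S$ consists of twins, and let $bw$ be the missing pair, with $b\in S$. Some cell of the chain contains an edge $b'w$ with $b'\in S$. This cell contains all twins of $b'$, so $bw\in G$. No chain edge has a twin as an end, so (S2) holds for $F$.

Otherwise $F$ is a cell $Q$ of $\Xi$ minus an edge, and we must check that $Q$ belongs to the chain. If $Q$ is in a segment, then one of its two main edges lies in $G$, so that segment is on the path. If $Q$ is in a link, then it has a vertex that lies in no other cell, and this vertex is in $G$. In both cases $Q$ belongs to the chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfolded}]
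(i) By Claim~\ref{cl:overlap}, $\Sigma$ has $2q^{k+1}$ main edges and at most $8sq^k$ other edges. The twins multiply the latter number by at most $t$, and the links add $O(\Lambda)$ edges. By (V1), a vertex lies in at most $q^{2s-2}$ segments. Each segment has $O(q)$ cells and is attached to at most $\log\Lambda$ links. So the maximum degree is $O(q^{2s-1})$.

(ii) This follows from Claim~\ref{cl:rich} and the choice of colours.

(iii) Let $g=(v,z)$. By (V1) there is a unique $u\in V_c$ with $u(e)=v(e)$ for all $e\in\mathcal E$ containing $\bar c$. The element $g_c=g\cdot(-u,0)$ of $gA_c$ depends only on the coset. In the $\iota$-th copy of $\Sigma$, label $(x,gA_x)$ by $(\iota,0,0,g_x)$. For $c=y^{2j+\pi}$ with $0\le j<q$ and $\pi\in\{0,1\}$, label $(c,gA_c)$ by $(\iota,\pi,j,g_c)$. For fixed $\iota$ and $\pi$, the edges $e(2j+\pi,g)$ are in bijection with the points $(j,g)\in\F_q^{k+1}$. The lines of $V_c$ are spanned by $(1,j)$ or $(1,j+\pi)$, and $B$ involves only first coordinates. So both labels are polynomials of degree at most $2$ in $(j,g)$.

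(iv) A segment has $O(q)$ vertices and a link has $O(1)$. The expected number of segments and links that meet the random set is therefore $O(\Lambda/q)$. With probability $1-o(1)$ there are at most $\Lambda/10$ of them. By Lemma~\ref{lem:path}, the others then contain a path through at least $\Lambda/3$ segments, and we apply Claim~\ref{cl:safe}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} ($K_{s,t}$-Bootstrap Percolation for large $t$).}\label{sec:folding}

We map many copies of $\Xi$ at random onto one vertex set. We show that, after a few vertices are discarded, every copy of $H^-$ in the image comes from a copy of $H^-$ in $\Xi$.

Fix $s\ge3$. Choose a multiple $d$ of $5s$ with $d\ge100s(2s^2+1)$ and $k:=d(6/5-1/s)-1\ge k_0$. Put $\ell=2sd+2$ and $D=2s\ell$. \textit{The numbers $d,k,\ell,D$ depend only on $s$.} Fix $t\ge2s+2$ and $\lambda\ge1$, to be specified at the end, and let $q$ be a large prime. Set
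$$n=q^d,\quad p=n^{-1/s},\quad N=n^{2/5},\quad J=n^{3/5},\quad J'=\lceil Jq^{-1/4}\rceil,\quad \Delta=q^{2s},\quad L=q\Delta^s.$$
With $\Lambda=\lambda q^k$ as before, these choices give
\begin{equation}\label{eq:param}
q\Lambda=\lambda pJ^2,\qquad L\le n^{1/(100s)},\qquad \Delta^s/J'\le L/J\le pn^{-1/4}.
\end{equation}

Let $\Xi$ be given by Proposition~\ref{prop:unfolded}, and let $\mathcal B$ be given by Lemma~\ref{lem:base} with $h=s+t-1$ and $\varepsilon=1/(8d)$. Identify each of $U_1$ and $U_2$ with $\F_q^{2d/5}$. Let $I_1=I_2=\F_q^{3d/5}$, and let $I_i=[J']$ for $i\ge3$. The \textit{host vertices} are the elements of the disjoint union of the sets $U_i\times I_i$. A vertex of $U_i\times I_i$ has colour $i$, lies on the side where this colour appears in $\Xi$, and lies \textit{over} its first coordinate. Since $N^\varepsilon\le q^{1/8}$, there are $2n+o(n)$ host vertices.

\begin{definition}[Folding]
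Let $\hat G$ be the disjoint union of copies $\Xi_\beta$ of $\Xi$, one for each edge $\beta=(\beta_1,\dots,\beta_h)$ of $\mathcal B$. Obtain $\hat G^+$ from $\hat G$ by adding a disjoint copy of the graph of main edges of $\Xi$ for each pair $\beta=(\beta_1,\beta_2)\in U_1\times U_2$ that lies in no edge of $\mathcal B$.

For $i=1,2$, choose independently a map $\psi_i:\F_q^{4d/5+k+3}\to I_i$ whose coordinates are independent uniformly random polynomials of degree at most $D$. The {\em folding} $\varphi$ sends a vertex of colour $i$ in the copy belonging to $\beta$ to a host vertex $(\beta_i,\xi)$. If the vertex is an end of a main edge and has label $\omega$, then its {\em index} is $\xi=\psi_i(\beta_1,\beta_2,\omega)$. The indices of all other vertices are chosen independently and uniformly from $I_i$.
\end{definition}

The extra copies in $\hat G^+$ serve only to make the set of main edges algebraic. A polynomial of degree at most $D$ can take any prescribed values at $D$ distinct points. Hence \textit{the indices of any $D$ vertices of $\hat G^+$ are independent and uniform}.

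Fix host vertices $u$ and $w$. Since $\mathcal B$ is linear, only the edges of one copy can be mapped onto $uw$. By Proposition~\ref{prop:unfolded}(i) and \eqref{eq:param}, the expected number of edges mapped onto $uw$ is therefore
\begin{equation}\label{eq:edge}
O(q\Lambda/J^2)=O(p)\ \text{ for main edges},\qquad O(\Lambda/J'^2)=O(pq^{-1/2})\ \text{ for other edges}.
\end{equation}
Adding a leaf with a prescribed image to a star multiplies such an expectation by at most $\Delta/J'$. So for $j\le\ell$, the expected number of stars with $j$ leaves whose vertices all have prescribed images is
\begin{equation}\label{eq:star}
O\big(p(\Delta/J')^{j-1}\big)=O\big(p^jn^{-(j-1)/4}\big).
\end{equation}

\begin{definition}[Witness]
Let $R$ be a set of $r$ host vertices on one side, where $2\le r\le s$. A {\em witness over $R$ with apex $w$} is a set of $r$ edges of $\hat G^+$ that are mapped onto the $r$ pairs $uw$ with $u\in R$. It is a disjoint union of stars, whose centres are mapped to $w$ and whose leaves are mapped bijectively to $R$. It is {\em split} if it has more than one star, and {\em pure} if it consists of $r$ disjoint main edges.
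\end{definition}

\begin{claim}[Counting witnesses]\label{cl:count}
Let $Z$ be a set of at most $D-2s$ vertices of $\hat G^+$, and condition on the values of $\varphi$ on $Z$. Fix $R$ as above, and count only witnesses over $R$ with no centre in $Z$.
\begin{itemize}
\item[(a)] For each $w$, the expected number of witnesses with apex $w$ and no leaf in $Z$ is $O(p^r)$. Those that are not pure contribute $O(p^rq^{-1/2})$. Those that are single stars contribute $O(p^rn^{-1/4})$.
\item[(b)] The expected number of witnesses, with any apex, that have a leaf in $Z$ but are not single stars with all leaves in $Z$ is $O(Lp)$.
\end{itemize}
\end{claim}

\begin{proof}
A witness has at most $2s$ vertices, so the indices of its vertices outside $Z$ remain independent and uniform after the conditioning. For (a), fix the partition of $R$ given by the stars, and multiply the bounds \eqref{eq:edge} and \eqref{eq:star}. A witness that is not pure contains a non-main edge or a star with at least two leaves.

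For (b), there are $O(\Delta^s)$ stars in $\hat G^+$ with at most $s$ leaves, one of which is in $Z$. The centre of each is mapped to a given vertex with probability at most $1/J'$, and $\Delta^s/J'\le p$. Together with \eqref{eq:star}, this shows that the expected number of possible stars with a given apex is $O(p)$, whether or not they meet $Z$.

Now choose a star of the witness that has a leaf in $Z$, in $O(\Delta^s)$ ways, and reveal the image of its centre. This fixes the apex. If the witness has other stars, then each of them contributes a factor $O(p)$. If it has none, then the chosen star has a leaf outside $Z$, and this leaf is mapped into $R$ with probability $O(1/J')=O(p)$.
\end{proof}

The next claim shows that accidental common neighbours are few. It is essential that its constant does not depend on $t$.

\begin{claim}[Few split witnesses]\label{cl:split}
There is $C$, depending only on $s$, such that with probability $1-o(1)$ the following holds. For every set $R$ of $s$ host vertices on one side, at most $C\lambda^s$ vertices are apexes of split witnesses over $R$.
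\end{claim}

\begin{proof}
Fix $R$. Let $X_1$ be the number of apexes of split witnesses over $R$ that are not pure, and let $X_2$ be the number of apexes of pure witnesses. We count sequences of $\ell$ witnesses with distinct apexes, choosing one witness at a time. At each stage we apply Claim~\ref{cl:count}, with $Z$ the set of vertices of the earlier witnesses. The new apex is not the image of a vertex of $Z$, so no new centre lies in $Z$.

There are $O(n)$ possible apexes, and $np^s=1$ and $Lp\le q^{-1/2}$. So each stage contributes a factor $O(q^{-1/2})$ for split witnesses that are not pure, and a factor $O(1)$ for pure witnesses. Thus $\mathbb E\binom{X_1}{\ell}=O(q^{-\ell/2})$ and $\mathbb E\binom{X_2}{\ell}=O(1)$. By Markov's inequality, each of the events $X_1\ge\ell$ and $X_2\ge\sqrt q$ has probability $O(q^{-\ell/2})=O(n^{-s}/q)$. With probability $1-o(1)$, neither happens for any $R$.

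Next, suppose that more than $\ell^2$ edges are mapped onto one pair. By K\"onig's theorem they include a matching or a star with $\ell$ edges. By \eqref{eq:edge} and \eqref{eq:star}, this has probability $O(p^\ell)=O(n^{-3})$ for a given pair. So with probability $1-o(1)$ it happens for no pair, and then at most $\ell^{2s}$ witnesses over $R$ have the same apex.

Assume these likely events. Then there are at most $\ell^{2s}\sqrt q<q/2$ pure witnesses over each $R=\{u_1,\dots,u_s\}$. There are none unless all the $u_i$ have colour $1$ or all have colour $2$. In that case, fix for each $i$ the family from Proposition~\ref{prop:unfolded}(iii) that contains the edge mapped to $u_iw$. There are $(2\lambda)^s$ ways to do so.

The main edges of $\hat G^+$ in one family correspond bijectively to the points of $U_1\times U_2\times\F_q^{k+1}$. The images of their ends are given by polynomials of degree at most $2D$. So the pure witnesses with the chosen families correspond to the points of a set $W\setminus W'$ in $\F_q^{s(4d/5+k+1)}$. Here $W$ is given by the equations saying that the $i$-th leaf is mapped to $u_i$ and that all $s$ centres have the same image. The set $W'$ consists of the points at which two centres coincide, that is, have the same pair $(\beta_1,\beta_2)$ and the same label. It is a union of $\binom s2$ zero sets, and hence is itself a zero set, of products of the defining polynomials.

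The number of variables, the number of equations and their degrees are bounded by some $K=K(s)$. Since $|W\setminus W'|<q/2$, Lemma~\ref{lem:BC} gives $|W\setminus W'|\le C_K$. Hence $X_1+X_2\le\ell+C_K(2\lambda)^s$, and we may take $C=\ell+2^sC_K$.
\end{proof}

The remaining coincidences do occur, but they are rare enough to be deleted.

\begin{definition}[Bad vertex]
A vertex of $\hat G$ is {\em bad} if it belongs to one of the following.
\begin{itemize}
\item[(B1)] An edge that has the same image as another edge of $\hat G$.
\item[(B2)] A set $S$ of $s$ vertices with a common neighbour and with distinct images, such that some witness over $\varphi(S)$ is a single star whose leaf set is not $S$.
\item[(B3)] A set $S$ of $s-1$ vertices with a common neighbour and with distinct colours, such that some witness over $\varphi(S)$ lies in $\hat G$ and is not a single star with leaf set $S$.
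\end{itemize}
\end{definition}

\begin{claim}[Bad vertices are rare]\label{cl:bad}
Each vertex of $\hat G$ is bad with probability at most $q^{-2}$.
\end{claim}

\begin{proof}
Fix an edge and condition on the images of its ends. The expected number of other edges with the same image is $O(p)$ for edges disjoint from it, and $O(\Delta/J')=O(p)$ for edges that meet it.

For (B2), apply Claim~\ref{cl:count} with $Z=S$, and sum (a) over the $O(n)$ apexes. A given $S$ is as in (B2) with probability $O(np^sn^{-1/4}+Lp)=O(n^{-1/4}+Lp)$.

For (B3), let $S$ lie in $\Xi_\beta$. As $s-1\ge2$, the set $\varphi(S)$ has vertices over two different points of $\beta$. The apex of a witness in $\hat G$ lies over a point that forms a triangle with these two in the $2$-skeleton of $\mathcal B$. By Lemma~\ref{lem:base} this point is in $\beta$, so there are only $O(J)$ possible apexes. By Claim~\ref{cl:count} with $Z=S$, the set $S$ is as in (B3) with probability $O(Jp^{s-1}+Lp)$. Here $Jp^{s-1}\le n^{3/5-2/3}=n^{-1/15}$.

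Each vertex lies in $O(L)$ of the edges and sets considered. So it is bad with probability $O(Ln^{-1/15}+L^2p)$, which is $o(q^{-2})$ by \eqref{eq:param} and the choice of $d$.
\end{proof}

\begin{claim}[Lifting copies of $H^-$]\label{cl:lift}
Suppose that $C\lambda^s\le t/2-2$ and that the conclusion of Claim~\ref{cl:split} holds. Let $G$ be a subgraph of $\hat G$ with no bad vertex. Then every copy of $H^-$ in $\varphi(G)$ is the image of a copy of $H^-$ in $G$.
\end{claim}

\begin{proof}
Let $F$ be a copy of $H^-$ in $\varphi(G)$, with small side $R$. By (B1), each edge of $F$ has a unique preimage in $G$. For each of the $t-1$ common neighbours $w$ of $R$ in $F$, the preimages of the edges at $w$ form a witness over $R$. At least $t-1-C\lambda^s>t/2$ of these witnesses are single stars. By (B2), these stars all have the same leaf set $S$. So $S$ has more than $t/2$ common neighbours, and by Proposition~\ref{prop:unfolded}(ii) its vertices have distinct colours.

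Now let $w$ be any vertex on the large side of $F$. It has at least $s-1$ neighbours in $R$. By (B3), the preimages of any $s-1$ edges of $F$ at $w$ form a star with its leaves in $S$. If $w$ has degree $s$, then any two of these stars share an edge, as $s\ge3$, and so they have the same centre. Thus the preimages of all edges of $F$ at $w$ form one star with leaves in $S$. The union of these $t$ stars is the required copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains to be proved. Let $C=C(s)$ be as in Claim~\ref{cl:split}. Let $t_0=\max\{2s+2,\lceil4C\rceil\}$. For $t\ge t_0$ put $\lambda=\lfloor(t/4C)^{1/s}\rfloor$. Then $\lambda\ge\frac12(t/4C)^{1/s}$ and $C\lambda^s\le t/4\le t/2-2$.

By Claim~\ref{cl:bad} and Proposition~\ref{prop:unfolded}(iv), each $\Xi_\beta$ contains, with probability $1-o(1)$, a safe chain of length at least $q\Lambda/3$ with no bad vertex. By Markov's inequality, we can fix $\varphi$ so that this holds for at least $N^2/16$ edges $\beta$ of $\mathcal B$ and the conclusion of Claim~\ref{cl:split} holds too. Take one chain for each such $\beta$. These chains are vertex-disjoint, so they form a safe family. Let $G$ be the union of their cells.

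By (B1), $\varphi$ is injective on the edges of $G$. It is then also injective on the vertices of each cell, because two vertices on the same side of a cell have a common neighbour. So the images of our chains are chains, and they satisfy (S1). By Claim~\ref{cl:lift} and the injectivity on edges, they also satisfy (S2).

We have obtained a safe family of at most $N^2=o(n)$ chains on $2n+o(n)$ vertices. By Lemma~\ref{lem:key} and \eqref{eq:param},
$$M_H(3n)\ \ge\ \frac{N^2}{16}\cdot\frac{q\Lambda}{3}\ =\ \frac{\lambda pN^2J^2}{48}\ =\ \frac{\lambda}{48}\,n^{2-1/s}$$
whenever $n=q^d$ for a large prime $q$. For every large $\nu$, Bertrand's postulate gives a prime $q$ with $3q^d\le\nu\le3(2q)^d$. Since $M_H$ is non-decreasing and $d$ and $C$ depend only on $s$, we conclude that $M_H(\nu)\ge c\,t^{1/s}\nu^{2-1/s}$ for some $c=c(s)>0$.
\end{proof}

\end{document}
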